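\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\reg}{X_{\mathrm{reg}}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\grad}{grad}

\title{Generic Pseudo-Holomorphic Hamiltonian Systems and\\ Unconditional Kähler Duality}
\author{Claude}
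\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Complexified symplectic geometry is the subject of Wagner's thesis \cite{W}. Each of its two parts ends with a theorem that carries a restriction. The genericity theorem for pseudo-holomorphic Hamiltonian systems excludes dimension four, and the Kähler duality theorem for double cotangent bundles is conditional on a conjecture. In this paper we remove both restrictions. In particular, we decide the conjecture: one half is true, and the other half holds exactly for locally symmetric spaces.

\subsubsection*{Genericity of PHHSs}

A \textbf{pseudo-holomorphic Hamiltonian system} (PHHS) consists of a symplectic manifold $(X,\Omega_R)$, an almost complex structure $J$ with $\Omega_R(J\cdot,J\cdot)=-\Omega_R$, and the real part $\mH_R$ of a function $\mH=\mH_R+i\mH_I$ with $d\mH\circ J=i\,d\mH$. The dimension of $X$ is then $4n$. The system is a \textbf{holomorphic Hamiltonian system} (HHS) if $J$ is integrable, and \textbf{proper} otherwise. Proper PHHSs are shown to be generic in \cite[Section 2.3]{W} for $\dim X>4$. The case $\dim X=4$ is listed as open in \cite[Chapter 4]{W}.

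We settle this case and also determine how non-integrable a generic system is. Let $\mJ(\Omega_R,\mH)$ be the space of all $J$ that form a PHHS with given $\Omega_R$ and $\mH$. Put $\reg\coloneqq\{d\mH\neq0\}$, and let $\im N_J$ be the span of the values of the Nijenhuis tensor. One always has $\im N_J\subset\ker d\mH$. Spaces of tensors carry the compact-open $C^\infty$-topology.

\begin{main}[Genericity in all dimensions]\label{A}
Let $\dim X=4n\geq4$.
\begin{enumerate}
\item Every HHS on $X$ is the start of a smooth path of PHHSs $(J^\varepsilon,\Omega_R,\mH_R)$ which are proper for $\varepsilon\neq0$. The proper PHHSs are open and dense among all PHHSs on $X$.
\item For all $J$ in a residual subset of $\mJ(\Omega_R,\mH)$, the equality $\im N_J=\ker d\mH$ holds on an open dense subset of $\reg$, and on all of $\reg$ if $\dim X\geq12$. For such $J$, every pseudo-holomorphic function on an open subset of $\reg$ is locally a holomorphic function of $\mH$.
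\end{enumerate}
\end{main}

\subsubsection*{Commutation Relations}

Let $(M,g)$ be a real-analytic semi-Riemannian manifold of signature $(r,s)$, with Levi-Civita connection $\nabla$ and curvature $R$. We identify $T^\ast M$ with $TM$ via $g$ and write $\pi$ for the projection. Near the zero section there is the adapted complex structure $J_g$, which is compatible with $\omega\coloneqq-\omega_\can$ (cf. Section \ref{sec:comm}). A complex structure $I$ on $M$ induces a second complex structure $T^\ast I$ on $T^\ast M$.

We call $\phi$ \textbf{admissible} if it is a real-analytic, fiber-preserving diffeomorphism between neighborhoods of the zero section such that $\phi\vert_M=\id$ and $\omega(\cdot,\phi^\ast J_g\cdot)$ is a metric of signature $(2r,2s)$. Only the germ of $\phi$ along $M$ matters. The conjecture ``Commutation relations'' of \cite[Section 3.4]{W} predicts an admissible $\phi$ such that $\phi^\ast J_g$ and $T^\ast I$ commute if $g$ is the real part of a holomorphic metric, and anticommute if $g$ is semi-Kähler. In \cite{W} these relations are verified on the zero section and for flat $g$.

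We use the Jacobi operator $R_v\coloneqq R(\cdot,v)v$ and the entire functions
\[
\fc(x)\coloneqq\cosh\sqrt x,\qquad \fs(x)\coloneqq\frac{\sinh\sqrt x}{\sqrt x}.
\]

\begin{main}[Commutation relations]\label{B}
Let $I$ be a real-analytic complex structure on $(M,g)$.
\begin{enumerate}
\item Suppose that $g-ig(I\cdot,\cdot)$ is a holomorphic metric. Then $J_g$ itself commutes with $T^\ast I$ and is a $T^\ast I$-holomorphic tensor. If $\sigma$ is an antiholomorphic isometric involution of $M$ and $g\vert_{\Fix\sigma}$ has signature $(r',s')$, then the lift $\sigma^\ast$ to $T^\ast M$ preserves $J_g$, and $\omega(\cdot,J_g\cdot)$ has signature $(2r',2s')$ on $\Fix\sigma^\ast$.
\item Suppose that $(M,g,I)$ is semi-Kähler. Then the following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
\item There is an admissible $\phi$ such that $\phi^\ast J_g$ and $T^\ast I$ anticommute.
\item Near the zero section there is a complex structure $I'$ with $I'J_g=-J_gI'$ and $d\pi\circ I'=I\circ d\pi$.
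\item $\nabla R=0$.
\end{enumerate}
If they hold, one can take $\phi^{-1}(v)=\fs(R_{Iv})v$.
\end{enumerate}
\end{main}

For example, the second half of the conjecture fails for every Riemann surface of non-constant curvature. It fails even if one gives up the metric condition on $\phi$, since (b) involves no symplectic form.

\subsubsection*{Kähler Duality}

A \textbf{holomorphic semi-Kähler} manifold $(U,\omega,J,I)$ is a semi-Kähler manifold $(U,\omega,J)$ with a second complex structure $I$ such that $\omega(I\cdot,I\cdot)=-\omega$, $IJ=JI$, and $J$ is an $I$-holomorphic tensor. It is \textbf{holomorphic Kähler} if it has a real structure on whose real form the metric is positive definite. Replacing the last two conditions on $I$ by $IJ=-JI$ gives a \textbf{semi-Hyperkähler} manifold (cf. \cite[Appendix C]{W}). A space carrying both structures is said to exhibit \textbf{Kähler duality}.

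On a neighborhood of $M$ in $T^\ast M$ there are two natural metrics. One is the semi-Kähler metric $\hat g\coloneqq\omega(\cdot,J_g\cdot)$. The other is the real part $g_\C$ of the $J_g$-holomorphic continuation of $g$. Assuming the conjecture, \cite{W} builds Kähler duality on $T^\ast(T^\ast M)$ from $J_{\hat g}$ and $J_{g_\C}$, each twisted by an admissible map. The conclusion is true without this assumption, but one twist can almost never preserve fibers.

\begin{main}[Kähler duality on $T^\ast(T^\ast M)$]\label{C}
Let $(M,g)$ be a real-analytic semi-Riemannian manifold. There is a neighborhood $U$ of $M$ in $T^\ast(T^\ast M)$ with the following properties:
\begin{enumerate}
\item $(U,-\omega_\can,J_{g_\C},T^\ast J_g)$ is holomorphic semi-Kähler.
\item $(U,-\omega_\can,\phi_1^\ast J_{\hat g},T^\ast J_g)$ is semi-Hyperkähler for a real-analytic open embedding $\phi_1$ which is the identity on the zero section $U\cap T^\ast M$.
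\end{enumerate}
If $g$ is Riemannian, the prefix ``semi'' can be dropped in both statements, and $\phi_1$ can be chosen fiber-preserving if and only if $g$ is flat.
\end{main}

The Hyperkähler metric in (ii) is that of Feix \cite{F} and Kaledin \cite{Kal} (cf. also Bielawski \cite{Bi}), and we claim no novelty for its existence. The new parts of Theorem \ref{C} are (i) and the last equivalence.

\subsubsection*{Structural Remarks}

Sections \ref{sec:gen}, \ref{sec:comm}, and \ref{sec:dual} prove Theorems \ref{A}, \ref{B}, and \ref{C}, respectively. Section \ref{sec:gen} is independent of the other two. Earlier work is discussed where it becomes relevant.

\section{Genericity of PHHSs}\label{sec:gen}

This section has two parts. First, we write down a linear deformation which works in every dimension. Afterwards, we combine the twisting method of \cite[Section 2.3]{W} with transversality. For almost complex structures subject to no constraint, generic Nijenhuis tensors were studied by Kruglikov \cite{Kr} and by Coelho, Placini, and Stelzig \cite{CPS}. Here, both $\Omega_R$ and $\mH$ have to be preserved.

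We need the following facts from \cite[Section 2.2]{W}. Put $\Omega_I\coloneqq-\Omega_R(J\cdot,\cdot)$. Then $\Omega\coloneqq\Omega_R+i\Omega_I$ is a $(2,0)$-form which is non-degenerate on $T^{(1,0)}X$, and $J$ is integrable if and only if $d\Omega_I=0$. Define vector fields $V$ and $W$ by
\[
\Omega_R(V,\cdot)=-d\mH_R,\qquad \Omega_R(W,\cdot)=d\mH_I.
\]
They do not depend on $J\in\mJ(\Omega_R,\mH)$, and they satisfy $W=JV$ and $d\mH(V)=d\mH(W)=0$. The $(1,0)$-field $X_\mH\coloneqq\frac12(V-iW)$ satisfies $\Omega(X_\mH,\cdot)=-d\mH$.

\subsection*{Deforming HHSs in Every Dimension}

\begin{proposition}[Linear deformation]\label{prop:lin}
Let $J\in\mJ(\Omega_R,\mH)$ and $Bu\coloneqq-d\mH_R(u)W-d\mH_I(u)V$. For every $f\in C^\infty(X,\R)$, the tensor $J'\coloneqq J+fB$ lies in $\mJ(\Omega_R,\mH)$, and
\[
\Omega_I'=\Omega_I+f\,d\mH_R\wedge d\mH_I.
\]
If $\dim X=4$, every element of $\mJ(\Omega_R,\mH)$ has this form over $\reg$.
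\end{proposition}

\begin{proof}
We have $d\mH\circ B=0$, hence $B^2=0$ and $d\mH\circ J'=i\,d\mH$. From $d\mH_R\circ J=-d\mH_I$ and $d\mH_I\circ J=d\mH_R$ we get
\[
BJu=d\mH_I(u)W-d\mH_R(u)V=-JBu,
\]
so $J'^2=-\id$. Moreover, $\Omega_R(B\cdot,\cdot)=-d\mH_R\wedge d\mH_I$. This gives the formula for $\Omega_I'$. It also shows that $\Omega_R(J'\cdot,\cdot)$ is skew-symmetric, which is equivalent to $\Omega_R(J'\cdot,J'\cdot)=-\Omega_R$.

Any two elements of $\mJ(\Omega_R,\mH)$ agree on $V$ and $W$. Thus, the difference of their forms $\Omega_I$ annihilates $V$ and $W$. In dimension four these vectors span $\ker d\mH$ over $\reg$, so the difference is a multiple of $d\mH_R\wedge d\mH_I$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} (i)]
Let $J$ be integrable. If $\reg\neq\emptyset$, pick a compactly supported $f$ with $df\wedge d\mH_R\wedge d\mH_I\not\equiv0$, which is possible because $\dim X>2$. Then $J^\varepsilon\coloneqq J+\varepsilon fB$ satisfies
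\[
d\Omega_I^\varepsilon=\varepsilon\,df\wedge d\mH_R\wedge d\mH_I,
\]
so it is non-integrable for $\varepsilon\neq0$. If $\reg=\emptyset$, then $\mH$ imposes no condition on $J$. This case is covered in all dimensions $\geq4$ by \cite[Section 2.3]{W}, where every holomorphic symplectic manifold is properly deformed with $\Omega_R$ fixed. Density follows, and $N_J\not\equiv0$ is an open condition.
\end{proof}

\subsection*{The Generic Nijenhuis Tensor}

Define $\tau_J:T^{(1,0)}X\to\Lambda^{(0,2)}X$ by $\tau_J(Z)(Y_1,Y_2)\coloneqq d\Omega(Z,Y_1,Y_2)$ for $(0,1)$-vectors $Y_1,Y_2$.

\begin{lemma}[$N_J$ in terms of $d\Omega$]\label{lem:tau}
We have $\tau_J(X_\mH)=0$ and $\im N_J\subset\ker d\mH$. At a point of $\reg$, the equality $\im N_J=\ker d\mH$ holds if and only if $\ker\tau_J=\C X_\mH$.
\end{lemma}

\begin{proof}
As $\Omega$ annihilates $(0,1)$-vectors, we have $d\Omega(Z,Y_1,Y_2)=\Omega(Z,[Y_1,Y_2])$. The complexification of $\im N_J$ is $\mathcal N\oplus\overline{\mathcal N}$, where $\mathcal N$ is spanned by the $(1,0)$-parts of the brackets $[Y_1,Y_2]$. Thus, $\ker\tau_J$ is the $\Omega$-orthogonal complement of $\mathcal N$. Since $d\mH(Y_j)=0$, we have $d\mH([Y_1,Y_2])=0$. Finally, $\C X_\mH$ is the $\Omega$-orthogonal complement of $\ker d\mH\cap T^{(1,0)}X$.
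\end{proof}

Fix $J\in\mJ(\Omega_R,\mH)$ and consider the following bundle over $\reg$:
\[
\mathcal E\coloneqq\operatorname{Hom}_\C\big(T^{(1,0)}X/\C X_\mH,\ \Lambda^{(0,2)}X\big).
\]
Let $A$ be an $\Omega_R$-symplectic automorphism of $TX$ which fixes $V$ and $W$. Then $d\mH\circ A=d\mH$, so $AJA^{-1}\in\mJ(\Omega_R,\mH)$. Since $A$ intertwines $J$ with $AJA^{-1}$ and fixes $X_\mH$, the pullback $A^\ast\tau_{AJA^{-1}}$ is a section of $\mathcal E$.

\begin{lemma}[Twisting is submersive]\label{lem:twist}
Let $C\subset\reg$ be compact. There is a smooth family $A_t$, $t\in\R^N$, of such automorphisms with $A_0=\id$ and the following property. Put $J_t\coloneqq A_tJA_t^{-1}$ and $\Theta(t,x)\coloneqq(A_t^\ast\tau_{J_t})(x)$. Then $\partial_t\Theta(0,x):\R^N\to\mathcal E_x$ is onto for all $x\in C$.
\end{lemma}

\begin{proof}
Let $\eta$ be a real $(1,1)$-form annihilating $V$ and $W$. Define the symmetric $J$-invariant form $b$ by $\eta=-2b(J\cdot,\cdot)$, and define $S_\eta$ by $\Omega_R(S_\eta\cdot,\cdot)=b$. Then $\exp(tS_\eta)$ is symplectic and fixes $V$ and $W$. Under conjugation of $J$ by this family, the derivative of $\Omega_I$ at $t=0$ is
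\[
-\Omega_R([S_\eta,J]\cdot,\cdot)=-b(J\cdot,\cdot)+b(\cdot,J\cdot)=\eta.
\]
Now take $\eta=f\eta_0$, where $\eta_0$ is another form of this kind and $f$ is a real function supported near $x$ with $f(x)=0$. Then $S_\eta(x)=0$, so the derivative of $\Theta(\cdot,x)$ is the $(1,2)$-part of $i\,d\eta(x)$, namely $i\,\bar\partial f\wedge\eta_0$.

The $(0,1)$-covector $i\,\bar\partial f(x)$ is arbitrary. Hence, the real span of these derivatives contains all forms $\bar\alpha\wedge\beta\wedge\bar\gamma$, where $\alpha,\beta,\gamma$ are $(1,0)$-covectors with $\beta(X_\mH)=\gamma(X_\mH)=0$. The allowed $\gamma$ form a hyperplane, so the products $\bar\alpha\wedge\bar\gamma$ span $\Lambda^{(0,2)}_xX$. Therefore, the derivatives span $\mathcal E_x$.

Surjectivity is an open condition on $x$. By compactness, finitely many forms $\eta_1,\dots,\eta_N$ serve all of $C$, and we set $A_t\coloneqq\exp\sum_jt_jS_{\eta_j}$.
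\end{proof}

\begin{proof}[Proof of Theorem \ref{A} (ii)]
Call $x\in\reg$ \emph{good} for $J$ if $\im N_J=\ker d\mH$ at $x$. By Lemma \ref{lem:tau}, this is an open condition on $(J,x)$, and $x$ is good for $J_t$ if and only if $\Theta(t,x)$ is injective. The fibers of $\mathcal E$ are spaces of complex matrices with $2n-1$ columns and $n(2n-1)$ rows. The non-injective matrices form finitely many strata, each of real codimension at least
\[
c_n\coloneqq2(n-1)(2n-1)+2>0.
\]
By Lemma \ref{lem:twist} with $C=\{x\}$, the point $x$ is good for $J_t$ for some arbitrarily small $t$. Thus, the structures for which a given point is good form an open dense set. We intersect these sets over a countable dense set of points. This gives a residual subset of $\mJ(\Omega_R,\mH)$, which is a Baire space as it is closed in a Fréchet space. For $J$ in this subset, the good points are open and dense in $\reg$.

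If $n\geq3$, then $c_n>4n$. For compact $C$, the map $\Theta$ is a submersion near $\{0\}\times C$. By parametric transversality, $\Theta(t,\cdot)$ misses all strata over $C$ for almost all small $t$. Exhausting $\reg$ by compact sets gives a residual set of structures for which every point is good.

Lastly, a pseudo-holomorphic function $F$ satisfies $dF\circ N_J=0$. So $dF$ vanishes on $\ker d\mH$ at all good points, and by continuity on its whole domain. Locally, $F$ thus factors through the submersion $\mH$. The factor is holomorphic because $dF$ and $d\mH$ are complex linear.
\end{proof}

\section{Commutation Relations}\label{sec:comm}

The goal of this section is Theorem \ref{B}. After some background, we express $J_g$ through the curvature of $g$. We then treat holomorphic metrics and semi-Kähler metrics in turn.

\subsection*{Historical Background}

Adapted complex structures are due to Guillemin and Stenzel \cite{GS} and to Lempert and Sz\H{o}ke \cite{LS}. For arbitrary signature, cf. \cite{Bi,Sz}. We use the following statement, in the form given in \cite[Section 3.4]{W}. There is a unique germ $J_g$ of a complex structure along $M\subset TM$ such that
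\[
t+is\mapsto s\dot\gamma(t)
\]
is holomorphic for every geodesic $\gamma$. It is real-analytic, and $v\mapsto-v$ is antiholomorphic. The pair $(\omega,J_g)$ is semi-Kähler of signature $(2r,2s)$. The function $\rho(v)\coloneqq\frac12g(v,v)$ satisfies $d\rho\circ J_g=\lambda_\can$, where $\omega=-d\lambda_\can$.

Dancer and Sz\H{o}ke \cite{DS} discovered that a fiber-preserving map turns $J_g$ into part of a Hyperkähler structure on compact Hermitian symmetric spaces. Related constructions are due to Biquard and Gauduchon \cite{BG} and Mykytyuk \cite{My}, and to Geatti and Iannuzzi \cite{GI} for the non-compact type. In these cases, the implication (c)$\Rightarrow$(a) of Theorem \ref{B} is therefore essentially known. We prove it for all signatures and without assuming semisimplicity. To our knowledge, the converse (b)$\Rightarrow$(c) is new.

\subsection*{Adapted Complex Structures and Curvature}

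For $v\in T_pM$, we write elements of $T_v(TM)$ as pairs $(h,k)\in T_pM\oplus T_pM$ of horizontal and vertical parts. Then
\begin{equation}\label{eq:omega}
\omega\big((h_1,k_1),(h_2,k_2)\big)=g(h_1,k_2)-g(k_1,h_2).
\end{equation}
Our convention is $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$. We put $R'_v\coloneqq(\nabla_vR)(\cdot,v)v$. The symbol $O(j)$ denotes analytic terms vanishing to order $j$ along the zero section. The description of $J_g$ by Jacobi fields in the next proof goes back to \cite{LS} (cf. also \cite{HK}).

\begin{lemma}[Expansion of $J_g$]\label{lem:exp}
There are real endomorphisms $S=S(v)$ and $D=D(v)$ of $T_pM$, analytic in $v\in TM$ near the zero section, such that
\[
J_g(h,-Dh)=(0,Sh),\qquad S=1+\tfrac13R_v+O(4),\qquad D=\tfrac1{12}R'_v+O(4).
\]
If $\nabla R=0$, then $D=0$ and $S=\fs(R_v)^{-1}\fc(R_v)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Jacobi fields.} Let $\gamma_v$ be the geodesic with initial velocity $v$, and let $P_t$ be parallel transport along it. The Jacobi field with initial data $(h,k)$ is $P_ty(t)$, where
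\[
y''+\mathcal R(t)y=0,\quad y(0)=h,\quad y'(0)=k,\qquad\mathcal R(t)=R_v+tR'_v+O(4).
\]
Let $Z$ be a $J_g$-holomorphic chart near $p$. For small $v$, the map $t+is\mapsto Z(s\dot\gamma_v(t))$ is holomorphic on the disk of radius $2$. It equals $Z(\gamma_v(t))$ on the real axis and $Z(v)$ at $i$. Differentiating in $v$ gives
\[
dZ_v(h,k)=\Phi(i)\,y(i),
\]
where $\Phi$ is the analytic continuation of $t\mapsto d(Z\vert_M)\circ P_t$. By linearity, this also holds for complex $(h,k)$. As $M$ is totally real, $\Phi(0)$ is invertible on $T_pM\otimes\C$, and so is $\Phi(i)$ for small $v$. Hence, $(h,k)$ is of type $(0,1)$ if and only if $y(i)=0$.

\textbf{Step 2: Expansion.} Integrating the Jacobi equation twice yields
\[
y(t)=h+tk-R_v\Big(\frac{t^2}2h+\frac{t^3}6k\Big)-R'_v\Big(\frac{t^3}6h+\frac{t^4}{12}k\Big)+O(4),
\]
so that
\[
y(i)=\Big(1+\frac12R_v+\frac i6R'_v\Big)h+i\Big(1+\frac16R_v+\frac i{12}R'_v\Big)k+O(4).
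\]
Thus, $y(i)=0$ is equivalent to $k=i(S+iD)h$ with $S$ and $D$ as stated. For real $h$, the vector $(h,-Dh)+i(0,Sh)$ is therefore of type $(0,1)$, which is the claim. If $\nabla R=0$, then $y(i)=\fc(R_v)h+i\,\fs(R_v)k$ exactly.
\end{proof}

\subsection*{Holomorphic Metrics}

\begin{proof}[Proof of Theorem \ref{B} (i)]
The idea is to find one chart in which both structures are constant. Let $G\coloneqq g-ig(I\cdot,\cdot)$. The map $v\mapsto g(v,\cdot)=\operatorname{Re}G(v,\cdot)$ identifies the natural complex structure of $TM$ with $T^\ast I$. In holomorphic coordinates $z$, the geodesic equation of $g$ reads
\[
\ddot z^k+\sum_{j,l}\Gamma^k_{jl}(z)\,\dot z^j\dot z^l=0,
\]
where $\Gamma^k_{jl}$ are the holomorphic Christoffel symbols of $G$ (cf. \cite[Appendix G]{W}). The value $\operatorname{Exp}(z,u)$ at time $1$ of the solution with initial data $(z,u)$ is holomorphic in $(z,u)$. Set
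\[
Z_\pm\coloneqq\operatorname{Exp}(z,\pm iu)=z\pm iu+O(|u|^2).
\]
Then $(Z_+,Z_-)$ is a $T^\ast I$-holomorphic chart near the zero section.

If $z(t)$ is a geodesic, continued holomorphically in $t$, then $Z_\pm(s\dot z(t))=z(t\pm is)$. So every curve $t+is\mapsto s\dot z(t)$ is holomorphic in the chart $(Z_+,\overline{Z_-})$. By uniqueness, this chart is $J_g$-holomorphic. Consequently, $J_g=T^\ast I$ on the $Z_+$-directions and $J_g=-T^\ast I$ on the $Z_-$-directions. This proves the first assertion.

The lift $\sigma^\ast$ corresponds to $d\sigma$. It preserves $\omega$, and it preserves $J_g$ because $\sigma$ maps geodesics to geodesics. Hence, it is an isometric involution, and its fixed point set $T(\Fix\sigma)$ is non-degenerate. On the zero section, the metric is $g\oplus g$ by \eqref{eq:omega} and Lemma \ref{lem:exp}. The signature on the fixed point set is thus $(2r',2s')$ along $\Fix\sigma$, and therefore nearby.
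\end{proof}

\subsection*{Semi-Kähler Metrics: The Obstruction}

From now on, $(M,g,I)$ is semi-Kähler. Then $R$ and all $\nabla_cR$ are two-forms of type $(1,1)$ whose values commute with $I$. The implication (a)$\Rightarrow$(b) is immediate: We have $\pi\circ\phi=\pi$, so $I'\coloneqq\phi_\ast(T^\ast I)$ has the required properties.

\begin{proof}[Proof of Theorem \ref{B} (ii), (b)$\Rightarrow$(c)]
We show that there is only one candidate for $I'$, and then compute one component of its Nijenhuis tensor to second order in $v$.

\textbf{Step 1: $I'$ is determined.} Put $E(a)\coloneqq(a,-Da)$ and $F(a)\coloneqq(0,Sa)$, so that $J_gE(a)=F(a)$. The vertical bundle $\mathcal V=\ker d\pi$ is $I'$-invariant because $\pi$ is holomorphic. Since $I'$ anticommutes with $J_g$, the bundle $J_g\mathcal V=\im E$ is $I'$-invariant as well. Now $d\pi(E(a))=a$ forces
\[
I'E(a)=E(Ia),\qquad I'F(a)=-J_gE(Ia)=-F(Ia).
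\]
Therefore, the $(1,0)$-bundle of $I'$ is $E(T^{(1,0)}M)\oplus F(T^{(0,1)}M)$.

\textbf{Step 2: One bracket.} Fix $p\in M$ and $a,b\in T_p^{(1,0)}M$. Since $\nabla I=0$, we can extend $a$ and $b$ to $(1,0)$-fields with $\nabla a=\nabla b=0$ at $p$. Let $\partial_w$ denote the derivative along the fiber in the complex direction $w$, and let $\nabla_aS$ be the horizontal covariant derivative of $S$. At $v\in T_pM$ we have
\[
[E(a),F(\bar b)]=(0,q),\qquad q=(\nabla_aS)\bar b+\partial_{S\bar b}(Da)-\partial_{Da}(S\bar b).
\]
Horizontal derivatives preserve the order of vanishing along $M$, and vertical ones lower it by at most one. Lemma \ref{lem:exp} thus gives $q=q_2+O(3)$ with
\[
q_2(v)=\tfrac13(\nabla_aR)(\bar b,v)v+\tfrac1{12}\,\partial_{\bar b}\big((\nabla_vR)(a,v)v\big).
\]
As $I'$ is integrable, Step 1 shows that $S^{-1}q\in T_p^{(0,1)}M$ for all small $v$. Since $S=1+O(2)$, the $(1,0)$-part of $q_2$ vanishes identically.

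\textbf{Step 3: Evaluation.} Write $v=u+\bar u$ with $u$ of type $(1,0)$. The $(1,0)$-parts of $(\nabla_aR)(\bar b,v)v$ and $(\nabla_vR)(a,v)v$ are $-(\nabla_aR)(u,\bar b)u$ and $(\nabla_vR)(a,\bar u)u$, respectively. Applying $\partial_{\bar b}$ to the latter gives
\[
(\nabla_{\bar b}R)(a,\bar u)u+(\nabla_{\bar u}R)(a,\bar b)u+(\nabla_uR)(a,\bar b)u.
\]
By the second Bianchi identity and the type of $R$, the first two terms agree and the third equals $(\nabla_aR)(u,\bar b)u$. Altogether,
\[
0=q_2^{(1,0)}(v)=-\tfrac14(\nabla_aR)(u,\bar b)u+\tfrac16(\nabla_{\bar b}R)(a,\bar u)u.
\]
Replacing $u$ by $iu$ shows that both summands vanish separately. By the first Bianchi identity, $(\nabla_aR)(c,\bar b)d$ is symmetric in the $(1,0)$-vectors $c$ and $d$. Polarization therefore yields
\[
(\nabla_aR)(c,\bar b)d=0,\qquad(\nabla_{\bar b}R)(a,\bar c)d=0
\]
for all $a,b,c,d\in T_p^{(1,0)}M$. Up to conjugation and skew-symmetry, these are all components of $\nabla R$ at $p$.
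\end{proof}

\begin{remark}[The obstruction is local]\label{rem:local}
The proof shows that $\nabla R$ vanishes at $p$ as soon as $I'$ exists near the single point $p$ of the zero section.
\end{remark}

\subsection*{Semi-Kähler Metrics: The Locally Symmetric Case}

Assume $\nabla R=0$ and put $\psi(v)\coloneqq\fs(R_{Iv})v$. The next lemma contains all the algebra we need. Its proof views $\psi$ as a component of an adjoint orbit map, in the spirit of \cite{BG}. Its first claim is a form of a standard identity for Jordan pairs.

\begin{lemma}[Derivative of $\psi$]\label{lem:psi}
For $v,k\in T_pM$, we have
\[
[R_v,R_{Iv}]=0,\qquad\partial_k\psi(v)=\fc(R_{Iv})\,\fs(R_v)\,k.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak p\coloneqq T_pM$, and let $\mathfrak k$ be the Lie algebra of those endomorphisms of $\mathfrak p$ which commute with $I$ and annihilate $R$. It contains all $R(x,y)$, as well as the central element $\zeta\coloneqq I$. The brackets $[x,y]\coloneqq-R(x,y)$ and $[A,x]\coloneqq Ax$ turn $\mathfrak k\oplus\mathfrak p$ into a Lie algebra. On $\mathfrak p$ we have $R_v=-\ad_v^2$ and
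\begin{equation}\label{eq:conj}
R_vI=IR_{Iv}.
\end{equation}

\textbf{Commutativity.} The complexified algebra is graded as $\mathfrak p^-\oplus\mathfrak k_\C\oplus\mathfrak p^+$, where $\mathfrak p^\pm$ are the $(\pm i)$-eigenspaces of $I$. Write $v=u+\bar u$ with $u\in\mathfrak p^+$, and put $X\coloneqq\ad_u$ and $Y\coloneqq\ad_{\bar u}$. The grading gives $X^3=0$. Hence,
\[
0=\ad(X^3\bar u)=X^3Y-3X^2YX+3XYX^2-YX^3,
\]
that is, $XYX^2=X^2YX$. On $\mathfrak p_\C$ we have $R_v=-A-B$ and $R_{Iv}=B-A$, where $A\coloneqq XY+YX$ and $B\coloneqq X^2+Y^2$. Since $X\mathfrak p^+=Y\mathfrak p^-=0$, the restrictions of $AB$ and $BA$ to $\mathfrak p^-$ are $XYX^2$ and $X^2YX$. So $[A,B]=0$ on $\mathfrak p^-$, and by conjugation on $\mathfrak p^+$.

\textbf{Derivative.} Put $x\coloneqq iv$, so that $\ad_x^2=R_v$ on $\mathfrak p_\C$. Using $[v,\zeta]=-Iv$ and \eqref{eq:conj}, the $\mathfrak p_\C$-component of $e^{\ad_x}\zeta$ is
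\[
\fs(R_v)[x,\zeta]=-i\,\fs(R_v)Iv=-iI\psi(v).
\]
The derivative of $e^{\ad_x}\zeta$ with respect to $v$ in the direction $k$ is
\[
e^{\ad_x}\Big[\frac{1-e^{-\ad_x}}{\ad_x}(ik),\ \zeta\Big]=e^{\ad_x}\big(-iI\,\fs(R_v)k\big).
\]
Here, the odd powers of $\ad_x$ in the fraction drop out, since they map $k$ into $\mathfrak k_\C$, which commutes with $\zeta$. The $\mathfrak p_\C$-component of the right-hand side is
\[
-i\,\fc(R_v)I\,\fs(R_v)k=-iI\,\fc(R_{Iv})\,\fs(R_v)k.
\]
Comparing the two $\mathfrak p_\C$-components proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (ii), (c)$\Rightarrow$(a)]
As $\psi(v)=v+O(3)$, the map $\psi$ is a real-analytic, fiber-preserving diffeomorphism between neighborhoods of $M$. Let $\phi\coloneqq\psi^{-1}$. Since $R$ and $I$ are parallel, $d\psi_v(h,k)=(h,\partial_k\psi(v))$. By Lemmata \ref{lem:exp} and \ref{lem:psi}, the structure $\phi^\ast J_g=\psi_\ast J_g$ is given at $\psi(v)$ by
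\[
(h,k)\mapsto(-L^{-1}k,\ Lh),\qquad L\coloneqq\fc(R_{Iv})\,\fc(R_v).
\]
The two factors of $L$ are $g$-symmetric and commute, and conjugation by $I$ interchanges them. Hence, $L$ is $g$-symmetric and commutes with $I$.

The Levi-Civita connection of a semi-Kähler metric is its Chern connection, so the horizontal bundle is $T^\ast I$-invariant. On the fibers, $T^\ast I$ sends $g(k,\cdot)$ to $g(k,I\cdot)=-g(Ik,\cdot)$. Thus, $T^\ast I(h,k)=(Ih,-Ik)$. This anticommutes with $\phi^\ast J_g$ because $LI=IL$. Lastly, \eqref{eq:omega} gives
\[
\omega\big((h_1,k_1),\phi^\ast J_g(h_2,k_2)\big)=g(h_1,Lh_2)+g(k_1,L^{-1}k_2).
\]
This form is symmetric. It has signature $(2r,2s)$ near the zero section, where $L$ is close to $1$.
\end{proof}

\section{Kähler Duality}\label{sec:dual}

We now apply Theorem \ref{B} to the metrics $g_\C$ and $\hat g$. For this, we need to know when $\hat g$ is locally symmetric. At the end of the section, we specialize to compact Lie groups.

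\subsection*{Kähler Duality on $T^\ast(T^\ast M)$}

The relation $P=-Q/3$ in the next proof holds without any symmetry assumption and agrees with a curvature computation of Kan \cite{Kan}. What we need is the term of the next order.

\begin{proposition}[Locally symmetric tubes are flat]\label{prop:flat}
Let $g$ be Riemannian. Then $\hat g$ is locally symmetric near $M$ if and only if $g$ is flat.
\end{proposition}

\begin{proof}
If $g$ is flat, so is $\hat g$. For the converse, we compute the Hessian of $\rho$ in two ways. Write $J\coloneqq J_g$, let $\hat\nabla$ and $\hat R$ be the connection and curvature of $\hat g$, and put $\mathsf H\coloneqq\hat\nabla\grad\rho$.

\textbf{Step 1: $\rho$ is a potential.} From $\omega=-d(d\rho\circ J)$ and $\hat\nabla J=0$ we obtain
\[
\hat g(w,w)=\omega(w,Jw)=\hat g(\mathsf Hw,w)+\hat g(\mathsf HJw,Jw).
\]
In other words, $\mathsf H-J\mathsf HJ=1$.

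\textbf{Step 2: $2\rho$ is a squared distance.} The radial vector field $\xi$ satisfies $\iota_\xi d\lambda_\can=\lambda_\can$. Thus, $\hat g(\xi,\cdot)=-\lambda_\can\circ J=d\rho$. It follows that $\grad\rho=\xi$ and $|\grad\rho|^2=2\rho$. Hence, $\sqrt{2\rho}$ has unit gradient away from $M$, and the rays $c(s)=sv$ are geodesics. They satisfy $\dot c(0)=Jv$ and $\dot c(1)=\grad\rho$.

The submanifold $M$ is the fixed point set of the isometry $v\mapsto-v$. So it is totally geodesic, and its induced metric is $g$. The differential of this isometry at $p\in M$ commutes with $\hat R_{Jv}$ for $v\in T_pM$. Therefore, $\hat R_{Jv}$ restricts to an endomorphism $P$ of $T_pM$. On the normal space, we have $\hat R_{Jv}Jb=JQb$ with $Q\coloneqq R_v$.

Varying the ray $c$ produces the Jacobi fields $Y$ with $Y(0)=a$ and $Y'(0)=Jb$, where $a,b\in T_pM$. They satisfy $\mathsf HY(1)=Y'(1)$. If $\hat\nabla\hat R=0$, they are given in a parallel frame by
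\[
Y(s)=\cos(s\sqrt P)\,a+J\,\frac{\sin(s\sqrt Q)}{\sqrt Q}\,b.
\]
In this frame, $\mathsf Ha=-\sqrt P\tan\sqrt P\,a$ and $\mathsf HJb=J\sqrt Q\cot\sqrt Q\,b$.

\textbf{Step 3: Comparison.} By Step 1,
\[
\sqrt Q\cot\sqrt Q-\sqrt P\tan\sqrt P=1
\]
for all small $v$. Both $P$ and $Q$ are quadratic in $v$. The terms of degree two and four give
\[
\tfrac13Q+P=0,\qquad\tfrac1{45}Q^2+\tfrac13P^2=0.
\]
Hence, $Q^2=0$. As $Q$ is symmetric with respect to a positive definite metric, $R_v=Q=0$ for all $v$. Thus, $g$ is flat.
\end{proof}

We quote the Feix--Kaledin theorem \cite{F,Kal} in the form proven by Mayrand for arbitrary signature (cf. \cite[Theorem 1]{Ma}, together with the remarks and the example following it). Let $(N,\hat g,J)$ be a real-analytic semi-Kähler manifold. Then a neighborhood of the zero section in $T^\ast N$ carries a real-analytic semi-Hyperkähler structure with the following properties. Its first complex structure is $T^\ast J$, its second Kähler form is $-\omega_\can$, and its metric restricts to $\hat g$ on $N$. The metric is positive definite if $\hat g$ is.

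\begin{proof}[Proof of Theorem \ref{C}]
Let $N\subset T^\ast M$ be a symmetric neighborhood of $M$ on which $J_g$, $\hat g$, and $g_\C$ are defined.

(i) The form $\omega_\can$ on $T^\ast N$ is the real part of the canonical holomorphic symplectic form, so it is anticompatible with $T^\ast J_g$. The remaining conditions are provided by Theorem \ref{B} (i), applied to $(N,g_\C,J_g)$. The involution $\sigma(v)\coloneqq-v$ of $N$ is antiholomorphic and preserves $g_\C$. Its real form is $(M,g)$. If $g$ is Riemannian, the last assertion of Theorem \ref{B} (i) shows that the structure is holomorphic Kähler with respect to $\sigma^\ast$.

(ii) Apply the Feix--Kaledin theorem to $(N,\hat g,J_g)$, and let $J'$ be the complex structure with Kähler form $-\omega_\can$. The zero section $N$ is Lagrangian for this form and non-degenerate for the metric. Hence, it is totally real for $J'$. So $J'$ and $J_{\hat g}$ define two complexifications of the real-analytic manifold $N$. By the uniqueness of complexifications \cite{WB}, $\id_N$ extends to a biholomorphism $\phi_1$ between neighborhoods of $N$. This means $J'=\phi_1^\ast J_{\hat g}$.

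Now let $g$ be Riemannian. If $\phi_1$ in (ii) is fiber-preserving, then $\hat g$ is locally symmetric near $M$ by Theorem \ref{B} (ii) and Remark \ref{rem:local}. Thus, $g$ is flat by Proposition \ref{prop:flat}. Conversely, if $g$ is flat, then so is $\hat g$, and Theorem \ref{B} (ii) shows that $\phi_1=\id$ works.
\end{proof}

\subsection*{Application: Coadjoint Orbits}

Let $G_\R$ be a compact connected Lie group with bi-invariant Riemannian metric $g$, and let $G$ be its universal complexification. Polar decomposition identifies $(T^\ast G_\R,J_g)$ with $G$, and $g_\C$ is bi-invariant (cf. \cite[Section 3.4]{W}). We trivialize $T^\ast G\cong G\times\mathfrak g$ by left translations and $g_\C$.

A further conjecture in \cite{W} says that the Kähler duality of $T^\ast G$ reduces to that of the coadjoint orbits of $G$. By Theorem \ref{C}, its Hyperkähler half cannot be set up with a fiber-preserving twist unless $G_\R$ is Abelian. Its holomorphic Kähler half is true. The real counterpart of this statement was recently obtained by Barbieri and Galasso \cite{BaG}.

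\begin{corollary}[Reduction to coadjoint orbits]
The structure from Theorem \ref{C} (i) extends to a $G\times G$-invariant holomorphic Kähler structure on
\[
U\coloneqq\{(a,v)\in G\times\mathfrak g\mid\operatorname{Spec}(\ad_v)\cap\pi\mathbb Z\subset\{0\}\}.
\]
Let $\mathcal O$ be a coadjoint orbit of $G$ which meets $\mathfrak g_\R^\ast$, and let $J$ be its canonical complex structure from \cite[Section 3.3]{W}. Then the holomorphic Kähler reduction of $U$ at $\mathcal O$, in the sense of \cite[Appendix J]{W}, returns the structure $(\mathcal O,-\omega_{\mathrm{KKS}},-J)$ used in the shifting trick.
\end{corollary}

\begin{proof}
We have $\nabla R=0$ and $R_v=-\frac14\ad_v^2$. Hence, $\fc(R_v)$ and $\fs(R_v)$ are both invertible precisely on $U$, and the formula of Lemma \ref{lem:exp} extends $J_{g_\C}$ invariantly to $U$. The set $U$ is the complement of a complex hypersurface, so it is connected. All required identities thus persist by analyticity. The real form $T^\ast G_\R\subset U$ is connected, so the metric on it stays positive definite.

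Elements of $\pm\mathcal O$ have imaginary spectrum, so the level set of the moment map lies in $U$. By \cite[Appendix J]{W}, the reduction is a $G$-invariant holomorphic Kähler structure on all of $\mathcal O$, with symplectic form $-\omega_{\mathrm{KKS}}$ and with the complex structure $I$ induced by $G$. It remains to identify its other complex structure $\bar J$.

Take $w\in\mathcal O\cap\mathfrak g_\R^\ast$ and a maximal torus $T\subset G_\R$ fixing $w$. The tangent space of the real form at $w$ is a sum of root planes, which are pairwise non-isomorphic irreducible $T$-modules. Hence, $\bar J$ acts on each of them as a rotation by $\pm90^\circ$. The signs are fixed by the positivity of $-\omega_{\mathrm{KKS}}(\cdot,\bar J\cdot)$. The same reasoning applies to $-J$. Both structures commute with $I$ and are $G$-invariant, so they agree.
\end{proof}

\section{Outlook}

Two questions are not answered here. First, the last equivalence in Theorem \ref{C} uses positive definiteness. In indefinite signature, Theorem \ref{B} still shows that $\phi_1$ can be fiber-preserving exactly when $\hat g$ is locally symmetric, but we have not classified the metrics $g$ with this property. Secondly, we have not treated the Hyperkähler half of the reduction conjecture. In view of Theorem \ref{C}, it should be formulated for the Feix--Kaledin metric on $T^\ast G$.

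\end{document}
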